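\documentclass{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\Pa}{\mathscr{P}}
\newcommand{\Bt}{\tilde{B}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\wt}{\operatorname{wt}}

\title[The $D_4^{(3)}$-automaton and classification of phase shifts]
{Scattering Rule for All States of the $D_4^{(3)}$-Automaton and Classification of Phase Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yamada showed that separated solitons of distinct lengths in the cellular automaton of type $D_4^{(3)}$ scatter by the combinatorial $R$ matrix of type $A_1^{(1)}$, with phase shift $2\min(l,l')+3H$. We prove that this rule governs all states: they are in bijection with the words of solitons modulo the rule. We then prove a converse. Among the rules made of combinatorial $R$ matrices of type $A$ and a phase shift $a\min(l,l')+\sum_i\kappa_iH_i$, we determine those which describe in this way a weight-conserving system with finitely many local states. They correspond to affine Dynkin diagrams with a suitable marked node, and every affine diagram occurs. In particular no multiplier $\kappa_i$ exceeds $3$, and the value $3$ characterizes the $D_4^{(3)}$-automaton.
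\end{abstract}

\maketitle

\section{Introduction}

\subsection{The $D_4^{(3)}$-automaton}

Let $B_r$ $(r\ge1)$ be the $U'_q(D_4^{(3)})$-crystals of \cite{KMOY}. We record the weights of the eight elements of $B_1$ as monomials:
\begin{equation}\label{eq:letters}
\begin{array}{cccccccc}
1&2&3&0&\phi&\bar3&\bar2&\bar1\\ \hline
1&x&xy&x^2y&x^2y&x^3y&x^3y^2&x^4y^2
\end{array}
\end{equation}
A \emph{state} is a map $\Z\to B_1$ with the value $1$ at all but finitely many sites. Its weight is the product of the weights of its letters, and its \emph{degree} is the exponent of $x$. The time evolution $T_r$ carries the highest weight element of $B_r$ through the state from left to right by the combinatorial $R$. It preserves weights, and $T_1$ is the translation by one site.

Let $\Bt_l=\{(b_1,b_2)\in\Z_{\ge0}^2\mid b_1+b_2=l\}$ be the $U'_q(A_1^{(1)})$-crystal. We write $b\otimes b'\mapsto\tilde b'\otimes\tilde b$ for the combinatorial $R$, and $H(b\otimes b')=-\min(b_1,b'_2)$ for the energy function. The \emph{soliton} $(l,b,k)$ of length $l$, label $b\in\Bt_l$ and position $k$ is the pattern $3^{b_2}2^{b_1}$ beginning at the site $k$. Under $T_r$ it moves with velocity $\min(r,l)$.

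\begin{theorem}[Yamada \cite{Y}]\label{thm:Y}
Let $l>l'$ and $r>l'$. Two solitons which start sufficiently far apart scatter under $T_r$ as
\begin{equation}\label{eq:rule}
(l,b,k)\,(l',b',k')\longmapsto(l',\tilde b',k'-\Delta)\,(l,\tilde b,k+\Delta),
\end{equation}
where positions are traced back to time $0$ by free motion, and
\begin{equation}\label{eq:shiftY}
\Delta=2\min(l,l')+3H(b\otimes b').
\end{equation}
The scattering of several separated solitons of distinct lengths factorizes into such steps.
\end{theorem}

The analogous results in type $A$ and in the other nonexceptional types are in \cite{FOY,HKOTY}, and type $G_2^{(1)}$ is treated in \cite{MOW}. Rigged configurations are the action-angle variables of the type $A$ automata \cite{KOSTY}. Scrimshaw \cite{Sc} constructed the rigged configuration bijection for $D_4^{(3)}$, and Liu and Scrimshaw \cite{LS} used such bijections to obtain scattering rules and phase shifts for a large class of automata which includes the present one. These works start from a crystal and compute its rule. Our main concern is the opposite question: which rules are possible, and how much of the automaton does a rule determine?

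\subsection{Our results}

We first remove the hypotheses of Theorem \ref{thm:Y}. Consider finite words in the symbols $(l,b,k)$, with no condition on lengths or positions. Let $\W$ be the monoid of these words modulo the exchange \eqref{eq:rule}, which we now allow for all $l,l'$, equal or not. The weight of $(l,b,k)$ is $x^ly^{b_2}$. Let $T_r$ act on $\W$ by adding $\min(r,l)$ to the position of every soliton of length $l$.

We say that $s,s'\in\W$ are \emph{separated by $D$} if they are represented by words such that every position in the second exceeds every position in the first by at least $D$. If all occupied sites of a state $p$ lie to the left of those of $p'$, we write $pp'$ for the state which contains both.

\begin{theorem}\label{thm:all}
There is a weight-preserving bijection $\iota$ from $\W$ onto the set of all states of the $D_4^{(3)}$-automaton with the following properties.
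\begin{enumerate}
\item The image of a single symbol $(l,b,k)$ is that soliton.
\item $\iota\, T_r=T_r\,\iota$ for all $r\geq1$.
\item If $s,s'$ have total degree $n$ and are separated by $Cn$, then $\iota(ss')=\iota(s)\iota(s')$. Here $C$ is an absolute constant.
\end{enumerate}
\end{theorem}

So every state consists of solitons. Those of equal length may overlap forever: each of the letters $0$ and $\phi$ is a pair of solitons of length one. We deduce that a state on $L$ sites splits into travelling waves within $O(L)$ steps (Corollary \ref{cor:time}), and we find the exact separation needed in Theorem \ref{thm:Y} (Corollary \ref{cor:gap}).

Next we let the rule vary. Let $\Gamma$ be a disjoint union of Dynkin diagrams of finite type $A$, possibly empty, and let $\Gamma^\bullet$ consist of one node from each component. Take integers $a$, $\kappa_i$ and $c_i\ge1$ for $i\in\Gamma^\bullet$. A soliton of length $l$ now has a label in the product of type $A$ Kirillov--Reshetikhin crystals
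\[
\Bt_l=\prod_{i\in\Gamma^\bullet}B^{i,c_il},
\]
with one factor for each component. The \emph{rule} given by these data is \eqref{eq:rule}, where the combinatorial $R$ is applied in each component and
\begin{equation}\label{eq:shift}
\Delta=a\min(l,l')+\hat H(b\otimes b'),\qquad \hat H=\sum_{i\in\Gamma^\bullet}\kappa_iH_i .
\end{equation}
Here $H_i$ is the energy function in the component of $i$. Yamada's rule has $\Gamma=A_1$ and $(a,c,\kappa)=(2,1,3)$. We define $\W$ and $T_r$ as before. Put $I=\Gamma\sqcup\{*\}$ and take variables $x_i$ $(i\in I)$. The weight of $(l,b,k)$ is $x_*^l\prod_{i\in\Gamma}x_i^{n_i}$, where $b$ lies $\sum n_i\alpha_i$ below the highest weight. The degree is the exponent of $x_*$.

An \emph{alphabet} is a finite set $B$ of letters, each with a monomial weight, such that one letter (the vacuum) has weight $1$ and the others have positive degree. Let $\ch B$ be the sum of these weights, and let $\Pa(B)$ be the set of states with letters in $B$. A \emph{realization} of a rule on $B$ is a weight-preserving bijection $\iota:\W\to\Pa(B)$ such that
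\begin{itemize}
\item[(L1)] $\iota$ takes $T_1$ to the translation by one site;
\item[(L2)] for each $n$ there is $D(n)$ such that $\iota(ss')=\iota(s)\iota(s')$ whenever $s,s'$ have total degree $n$ and are separated by $D(n)$.
\end{itemize}
Any automaton for which the analogue of Theorem \ref{thm:all} holds gives a realization. No crystal structure on $B$ is assumed.

For $a\in\{1,2\}$ extend the Cartan matrix of $\Gamma$ to a matrix $A=(A_{ii'})_{i,i'\in I}$ by
\begin{equation}\label{eq:A}
A_{**}=2,\qquad A_{i*}=-c_i,\quad A_{*i}=-2\kappa_i/a\quad(i\in\Gamma^\bullet),
\end{equation}
the other new entries being zero. Our main result is the following.

\begin{theorem}\label{thm:class}
A rule has a realization on some alphabet if and only if $a\in\{1,2\}$ and $A$ is a Cartan matrix of finite type. In that case the number of letters of each weight is determined by the rule.
\end{theorem}

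More precisely, $\ch B$ is the normalized character of a fundamental module of a quantum affine algebra, and all affine types occur (Section \ref{sec:proofclass}).

\begin{corollary}\label{cor:three}
If a rule has a realization, then $1\le\kappa_i\le3$ for all $i$. If some $\kappa_i$ equals $3$, then the rule is \eqref{eq:shiftY} and the alphabet consists of eight letters with the weights \eqref{eq:letters}. The time evolutions are then conjugate to those of the $D_4^{(3)}$-automaton, by a bijection which respects weights and the juxtaposition of distant states.
\end{corollary}

For one energy function of type $A_1^{(1)}$, that is, for $\Gamma=A_1$, exactly six rules remain:
\[
\begin{array}{c|cccccc}
(a,c,\kappa)&(2,1,1)&(2,1,2)&(2,1,3)&(2,2,1)&(2,3,1)&(1,1,1)\\ \hline
\text{type}&A_2^{(1)}&A_3^{(2)}&D_4^{(3)}&C_2^{(1)}&G_2^{(1)}&A_4^{(2)}
\end{array}
\]

We prove Theorem \ref{thm:class} by counting the states in a long interval in two ways. The idea that phase shifts determine such a count goes back to Beth and Uhlenbeck \cite{BU}. The count identifies $\ch B$ with the canonical solution of a $Q$-system in the sense of Kuniba, Nakanishi and Tsuboi \cite{KNT}. We show directly that this solution has a Weyl group symmetry whether or not $A$ is of finite type; for related results on symmetric Kac--Moody algebras see \cite{Mo}. The existence part uses the theorems of Nakajima and Hernandez on Kirillov--Reshetikhin characters. For Theorem \ref{thm:all} we combine the same count with the bijection of \cite{Sc} and with the removal of colours by an auxiliary carrier, which comes from \cite{HKOTY,Ta,Y}.

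Two limitations should be stated. We consider only labels of type $A$. For rules other than Yamada's, our realizations are obtained by counting, and we do not claim that their time evolutions are given by carriers.

\subsection{Plan of the paper}

Section 2 lists the facts on energies and rigged configurations that we use. Section 3 parametrizes and counts the elements of $\W$. Theorem \ref{thm:class} is proved in Section 4, and Theorem \ref{thm:all} in Section 5. The Weyl group symmetry is proved in Appendix A.

\section{Preliminaries}

Tensor products follow Kashiwara's convention, as in \cite{Y}. An element is \emph{highest} if all the classical operators $\tilde e_i$ kill it.

\subsection{Energies in type $A$}

Let $u_{i,j}\in B^{i,j}$ be the highest element. Energy functions are normalized so that $H\le0$, with equality on a product of two highest elements. The function $H$ is invariant under $R$ and constant on classical components. The combinatorial $R$, together with $H$, satisfies the Yang--Baxter equation, and $R$ is the identity on $B^{i,j}\otimes B^{i,j}$.

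For a highest element $P$ of a tensor product of such crystals, let $-E_{i,j}(P)$ be the sum of the energies met when $u_{i,j}$ is carried through $P$ from the left. Extend $E_{i,j}$ so that it is constant on classical components. By the Yang--Baxter equation it is unchanged when $R$ is applied inside $P$.

\begin{lemma}\label{lem:E}
Suppose that the last factor of $P$ is $b\in B^{i,j}$. Then $E_{i,j}(P)-E_{i,j}(P\otimes P')$ is the sum of the energies met when $b$ is carried through $P'$.
\end{lemma}
\begin{proof}
Neither side changes when a classical crystal operator is applied to $P\otimes P'$. So we may assume that $P\otimes P'$, and hence $P$, is highest. Since $R$ is the identity on $B^{i,j}\otimes B^{i,j}$, the carrier leaves $P$ as $b$.
\end{proof}

\subsection{Rigged configurations of type $A$}

A rigged configuration is a multiset of strings, each having a node $i$, a length $j\ge1$ and an integer rigging. Let $m_{ij}$ be the number of strings with node $i$ and length $j$. For the tensor product $\bigotimes_gB^{i_g,j_g}$ their riggings are required to lie between $0$ and the vacancy number
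\[
p_{ij}=\sum_{g:\,i_g=i}\min(j,j_g)-\sum_{i',j'}A_{ii'}\min(j,j')m_{i'j'} .
\]
The \emph{corigging} of a string is $p_{ij}$ minus its rigging. A string with corigging $0$ is \emph{singular}.

\begin{theorem}[\cite{KSS,Sa}]\label{thm:KSS}
There is a bijection from highest elements to rigged configurations which is invariant under the combinatorial $R$. The weight of $P$ lies $\sum_{i,j}jm_{ij}\alpha_i$ below the maximal weight, and $E_{i,j}(P)=\sum_{j'}\min(j,j')m_{ij'}$.
\end{theorem}

In type $A_1^{(1)}$ we need more detail. Write $\Bt_1=\{u,v\}$ with $u=(1,0)$ and $v=(0,1)$. The first two statements below are part of the definition of the bijection. For the other two see \cite{KOSTY,KTT}.
\begin{itemize}
\item[(A1)] Appending $(l,0)$ on the right changes no string. Appending $v$ lengthens a longest singular string by one (a new string is started if there is none) and makes it singular.
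\item[(A2)] A last factor in $\Bt_1$ is $u$ if there is no singular string, and $v$ otherwise. Removing $v$ shortens a shortest singular string by one and makes it singular.
\item[(A3)] Let $P,P'$ be highest words in $u,v$. The strings of $P\otimes P'$ are those of $P$ and those of $P'$, where each rigging of $P'$ is increased by the vacancy number of $P$ for the same length.
\item[(A4)] On a highest word ending in sufficiently many $u$'s, the box-ball evolution $T_r$ adds $\min(r,j)$ to the rigging of each string of length $j$.
\end{itemize}

\subsection{Rigged configurations of type $D_4^{(3)}$}

Let $B_\natural=B^{2,1}$ be the $U'_q(D_4^{(3)})$-crystal for the node $2$ \cite{Y}. We identify its elements $\binom12$ and $\binom13=\tilde f_2\binom12$ with $u,v\in\Bt_1$. The combinatorial $R$ lets both of them pass the highest weight element of $B_r$ without any change. It also lets $u$ pass the letter $2$ without change.

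For a tensor product of $L$ copies of $B_1$ and $M$ copies of $B_\natural$, the vacancy numbers are
\begin{equation}\label{eq:vacD}
p_{1j}=L+\sum_{j'}\min(j,j')(3m_{2j'}-2m_{1j'}),\quad
p_{2j}=M+\sum_{j'}\min(j,j')(m_{1j'}-2m_{2j'}).
\end{equation}
Scrimshaw \cite{Sc}, who writes tensor products in the opposite order, gave a bijection from highest elements to rigged configurations. We use three of its properties.
\begin{itemize}
\item[(D0)] It is invariant under the combinatorial $R$.
\item[(D1)] Appending the letter $1$ or $2$ acts on the strings of node $1$ as appending $u$ or $v$ does in (A1), and leaves the strings of node $2$ unchanged.
\item[(D2)] Suppose that the last factor is in $B_\natural$ and that all strings of node $1$ have corigging at least $4$. Then this factor is $u$ or $v$. It is found and removed by applying (A2) to the strings of node $2$, and the strings of node $1$ are unchanged.
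\end{itemize}
For (D0), it is shown in \cite{Sc} that these crystals and the bijection embed into those of type $D_4^{(1)}$, where the invariance is \cite[Theorem 5.11]{OSSS}. The other two properties are the first cases of the algorithm of \cite{Sc}. In the situation of (D2), the algorithm splits the column into two letters and adds a singular string of length one at node $1$. No other string of node $1$ can be selected, so the two letters are $1$ and either $2$ or $3$.

\section{Words of solitons}

In this section and the next we fix a rule \eqref{eq:shift}.

\subsection{Invariants of the exchange}

Let $w$ be an element of a tensor product of Kirillov--Reshetikhin crystals for the components of $\Gamma$. It may be empty. Put $\hat E_l=\sum_{i\in\Gamma^\bullet}\kappa_iE_{i,c_il}$. For a word with solitons $(l_g,b_g,k_g)$, $1\le g\le m$, set $P_g=w\otimes b_1\otimes\cdots\otimes b_g$ and
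\begin{align}
J_g&=k_g-a\sum_{h<g}\min(l_g,l_h)+\hat E_{l_g}(P_g),\label{eq:J}\\
J^*_g&=J_g+a\sum_{h=1}^m\min(l_g,l_h)-\hat E_{l_g}(P_m).\label{eq:Jstar}
\end{align}
These formulas are modelled on the relation between phases and riggings in \cite{KOSTY}. The number $J_g$ depends only on $w$ and the solitons $1,\dots,g$. By Lemma \ref{lem:E}, $J_g^*$ depends only on the solitons $g,\dots,m$. Both differ from $k_g$ by an amount bounded in terms of $w$ and the degree.

\begin{lemma}\label{lem:J}
The exchange of the solitons $g$ and $g+1$ interchanges the pairs $(l_g,J_g)$ and $(l_{g+1},J_{g+1})$ and fixes the other pairs. The elements of $\W$ with lengths $l_1\ge\dots\ge l_m$ are freely parametrized by an element of $\Bt_{l_1}\otimes\cdots\otimes\Bt_{l_m}$ and, for each $l$, the multiset of integers $\{J_g\mid l_g=l\}$.
\end{lemma}
\begin{proof}
Consider the soliton that moves from place $g$ to place $g+1$. The three terms of \eqref{eq:J} change by $\Delta$, by $-a\min(l_g,l_{g+1})$ and, by Lemma \ref{lem:E}, by $-\hat H(b_g\otimes b_{g+1})$. The sum is zero. The same follows for the other soliton because the exchange is an involution. The remaining $J_h$ are fixed because $\hat E_l$ is invariant under $R$.

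A word is determined by its labels and its numbers $J_g$, which are arbitrary. Hence the exchanges generate an action of the symmetric group, by $R$ on the labels and by permutations on the $J_g$. The stabilizer of a decreasing sequence of lengths acts trivially on the labels. This gives the parametrization.
\end{proof}

\subsection{Counting and the $Q$-system}

For $s\in\W$ put $\alpha_w(s)=\min_gJ_g$ and $\beta(s)=\max_gJ_g^*$, with the values $+\infty$ and $-\infty$ for the empty word. By Lemma \ref{lem:J} they do not depend on the word representing $s$. Put
\[
Z_L(w)=\sum_{\alpha_w(s)\ge0,\ \beta(s)\le L}\wt(s).
\]
Define $K_{ii'}(j,j')=A_{ii'}\min(j,j')$ for $i,i'\in\Gamma$, $K_{**}(j,j')=a\min(j,j')$, and
\[
K_{*i}(j,j')=-\kappa_i\min(c_ij,j'),\qquad K_{i*}(j,j')=-\min(j,c_ij')\qquad(i\in\Gamma^\bullet).
\]
The remaining entries are zero. There are unique power series $X_{ij}$ $(i\in I,\ j\ge1)$ with constant term $1$ such that
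\begin{equation}\label{eq:X}
1-X_{ij}^{-1}=x_i^j\prod_{i',j'}X_{i'j'}^{-K_{i'i}(j',j)} .
\end{equation}
Put $Q_{i,j}=\prod_{j'}X_{ij'}^{\min(j,j')}$ for $j\ge0$, and $Q=Q_{*,1}$.

\begin{proposition}\label{prop:count}
Fix $n$ and $N$, let $M>3N$, and put $Z_L=\sum_w\wt(w)Z_L(w)$, where $w$ runs over $\bigotimes_{i\in\Gamma}(B^{i,1})^{\otimes M}$ and $\wt(w)$ is measured from the maximal weight. For large $L$ we have $Z_{L+1}\equiv Q\,Z_L$ modulo the monomials whose degree in $x_*$ exceeds $n$ or whose total degree in the other variables exceeds $N$.
\end{proposition}
\begin{proof}
Fix the number $m_{*l}$ of solitons of each length $l$, and fix $P_m$. By \eqref{eq:Jstar}, the conditions on $s$ say that $0\le J_g\le p_{*l_g}$ for all $g$, where
\[
p_{*l}=L-a\sum_{l'}\min(l,l')m_{*l'}+\hat E_l(P_m).
\]
For large $L$, Lemma \ref{lem:J} gives $\prod_l\binom{p_{*l}+m_{*l}}{m_{*l}}$ elements of $\W$. This number depends only on the classical component of $P_m$.

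The components that survive the truncation have highest weights with all coordinates at least $M-2N>N$. By Weyl's formula, the truncated character of such a component is the weight of its highest element divided by the Weyl denominator of $\Gamma$. We count the highest elements by Theorem \ref{thm:KSS}; all the vacancy numbers involved are nonnegative. Up to the Weyl denominator, $Z_L$ is therefore congruent to
\begin{equation}\label{eq:ferm}
\sum_{(m_{ij})}\ \prod_{i\in I,\,j\geq1}x_i^{jm_{ij}}\binom{p_{ij}+m_{ij}}{m_{ij}},\qquad
p_{ij}=L_i-\sum_{i',j'}K_{ii'}(j,j')m_{i'j'},
\end{equation}
where $L_*=L$ and $L_i=M$ for $i\in\Gamma$.

As in \cite{KNT}, we apply the Lagrange--Good formula \cite{Go}. It says that
\[
\sum_mz^m\,[\xi^m]\,f(\xi)\varphi(\xi)^m=\frac{f(\xi)}{\det(\delta_{\mu\nu}-z_\mu\partial_\nu\varphi_\mu(\xi))},\qquad\text{where }\xi_\mu=z_\mu\varphi_\mu(\xi)\text{ on the right.}
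\]
Since $\binom{p+m}{m}=[\xi^m](1-\xi)^{-p-1}$, the sum \eqref{eq:ferm} has this form with
\[
z_{ij}=x_i^j,\qquad f=\prod_{i,j}(1-\xi_{ij})^{-L_i-1},\qquad\varphi_{ij}=\prod_{i',j'}(1-\xi_{i'j'})^{K_{i'i}(j',j)}.
\]
By \eqref{eq:X} we have $(1-\xi_{ij})^{-1}=X_{ij}$. Only $f$ depends on $L$, through the factor $Q^L$.
\end{proof}

Put $a_*=a$ and $a_i=2$ for $i\in\Gamma$. Since $X_{ij}=Q_{i,j}^2/(Q_{i,j-1}Q_{i,j+1})$, equation \eqref{eq:X} becomes the $Q$-system
\begin{equation}\label{eq:Q}
Q_{i,0}=1,\qquad Q_{i,j}^2-Q_{i,j-1}Q_{i,j+1}=x_i^j\,Q_{i,j}^{2-a_i}F_{i,j}.
\end{equation}
Here $F_{*,j}=\prod_{i\in\Gamma^\bullet}Q_{i,c_ij}$. For $i\in\Gamma$, the factor $F_{i,j}$ is the product of $Q_{i',j}$ over the neighbours $i'$ of $i$ in $\Gamma$, multiplied by $\prod_{e=0}^{c_i-1}Q_{*,\lfloor(j+e)/c_i\rfloor}^{\kappa_i}$ if $i\in\Gamma^\bullet$. Conversely, a solution of \eqref{eq:Q} in power series with constant term $1$ which converges coefficientwise as $j\to\infty$ gives a solution of \eqref{eq:X}. So $(Q_{i,j})$ is the only such solution. It is called the \emph{canonical solution}.

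\begin{proposition}\label{prop:sym}
Let $a\in\{1,2\}$, $d=2/a$ and $i\in I$. The coefficients of $Q$ with respect to the variables other than $x_i$ are rational functions of $x_i$. If $\sigma_i$ is the substitution $x_{i'}\mapsto x_{i'}x_i^{-A_{ii'}}$ $(i'\in I)$, then
\[
Q=x_i^{d\delta_{i*}}\,\sigma_i(Q).
\]
\end{proposition}

No condition on the $\kappa_i$ is needed here. The proof is in Appendix A.

\section{Classification of the rules}

\subsection{The rule determines the alphabet}

Let $B$ be an alphabet. By a \emph{realization below degree $n$} we mean a weight-preserving bijection between the elements of degree less than $n$ in $\W$ and in $\Pa(B)$ which satisfies (L1) and (L2) in these degrees. An \emph{orbit} is an orbit under translation.

\begin{lemma}\label{lem:virial}
Let $n\ge1$, let $\iota$ be a realization below degree $n$, and let $D$ be sufficiently large. Let $\W'$ be the set of products $ss'$ of degree $n$ in which $s,s'$ are nonempty and separated by $D$.
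\begin{enumerate}
\item The map $ss'\mapsto\iota(s)\iota(s')$ is a well-defined injection of $\W'$ into $\Pa(B)$. Call its image $\Pa'$.
\item In degree $n$, the complements of $\W'$ and $\Pa'$ consist of finitely many orbits. If $e_\W$ and $e_\Pa$ are the sums of the weights of these orbits, then
\[
\ch B-Q\equiv e_\Pa-e_\W\pmod{x_*^{n+1}}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
All words and states in this proof have degree at most $n$.

\emph{Step 1.} When a word is reordered by exchanges, the position of each soliton changes by a bounded amount. Suppose that the positions in a word have a large gap. We can then bring the solitons to the left of the gap to the front, and obtain a factorization $ss'$ whose separation is the size of the gap up to a bounded error. The factors are determined by the gap, because a permutation which relates two such words must preserve the two groups of solitons.

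The elements of $\W$ without a large gap form finitely many orbits. By (L2) and induction on the degree, the leftmost and rightmost occupied sites of $\iota(s)$ are therefore within a bounded distance of the least and greatest positions in $s$. It follows that below degree $n$ we also have $\iota^{-1}(pp')=\iota^{-1}(p)\iota^{-1}(p')$ whenever $p$ and $p'$ are far enough apart.

Two factorizations of an element of $\W'$ at different gaps refine to a factorization $s_1s_2s_3$. By (L2) in lower degree, both give the state $\iota(s_1)\iota(s_2)\iota(s_3)$. So the map in (1) is well defined. The same argument applied to $\iota^{-1}$ shows that it is injective. Every element or state of degree $n$ with a sufficiently large gap lies in $\W'$ or $\Pa'$. Hence the two complements consist of finitely many orbits, which we call exceptional.

\emph{Step 2.} Fix $w$. Transport $\alpha_w$ and $\beta$ to the states of degree less than $n$ and to $\Pa'$. On exceptional states define them to be the leftmost and rightmost occupied sites. These functions commute with translation and lie within a bounded distance of the two ends of a state. By the remarks after \eqref{eq:Jstar}, we have $\alpha_w(pp')=\alpha_w(p)$ and $\beta(pp')=\beta(p')$ when the gap between the nonempty states $p$ and $p'$ exceeds a constant.

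A state has at most $n$ occupied sites. So there is a constant $C'$ such that the condition $\alpha_w\ge0$ depends only on the sites to the left of $C'$, and the condition $\beta\le L$ only on the sites to the right of $L-C'$. Let $Y_L$ be the sum of the weights of the states that satisfy both. For large $L$, inserting an arbitrary letter at the site $\lfloor L/2\rfloor$ gives
\[
Y_{L+1}\equiv\ch B\cdot Y_L\pmod{x_*^{n+1}}.
\]

Only exceptional orbits contribute to $Z_L(w)-Y_L$ modulo $x_*^{n+1}$. They have degree $n$, and each contributes one more translate when a large $L$ increases by one. As $Z_L(w)\equiv1\pmod{x_*}$, we obtain
\[
Z_{L+1}(w)\equiv(\ch B+e_\W-e_\Pa)\,Z_L(w)\pmod{x_*^{n+1}}.
\]
Sum over $w$ and compare with Proposition \ref{prop:count}. The series $Z_L$ is invertible and $N$ is arbitrary, so (2) follows.
\end{proof}

\begin{proposition}\label{prop:char}
The rule has a realization on $B$ if and only if $\ch B=Q$. If $\ch B=Q$, then every weight-preserving injection $\W\to\Pa(B)$ satisfying {\rm(L1)} and {\rm(L2)} is surjective.
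\end{proposition}
\begin{proof}
For large $D$, a realization agrees on $\W'$ with the map of Lemma \ref{lem:virial}. So it matches the exceptional orbits, and $e_\Pa=e_\W$ for all $n$. Thus $\ch B=Q$.

Conversely, let $\ch B=Q$ and suppose that a realization below degree $n$ is given. Then $e_\Pa=e_\W$. Extend it to $\W'$ by Lemma \ref{lem:virial}, and to the rest of degree $n$ by any weight-preserving matching of the exceptional orbits. Then (L2) holds with $D(n)=D$, and induction on $n$ gives a realization.

Finally, suppose that an injection as in the statement is bijective below degree $n$. It maps $\W'$ onto $\Pa'$, so it maps exceptional orbits injectively to exceptional orbits. Since $e_\Pa=e_\W$, it is bijective in degree $n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:class}}\label{sec:proofclass}

We have $Q=1$ at $x_*=0$. By Proposition \ref{prop:char}, it remains to decide when $Q$ is a polynomial with nonnegative integer coefficients.

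Suppose that it is. Setting $x_i=0$ for $i\in\Gamma$ in \eqref{eq:X} gives $X_{*j}=(1-x_*^jQ_{*,j}^{-a})^{-1}$, and hence
\[
Q=1+x_*+(2-a)x_*^2+\cdots.
\]
So $a\le2$. If $a\le0$, iteration of the same equation shows that every $X_{*j}$ has nonnegative coefficients and that $Q\ge(1-x_*)^{-1}$ coefficientwise. This is impossible for a polynomial. Thus $a\in\{1,2\}$.

Let $S\subset\Z_{\ge0}^I$ be the finite set of exponent vectors occurring in $Q$. It contains $0$. By Proposition \ref{prop:sym} it is stable under the reflections $\rho_i$, where $\rho_i$ adds $d\delta_{i*}-(A\nu)_i$ to the $i$-th coordinate of $\nu$. For $i\in\Gamma^\bullet$, the vector $\nu=\rho_*\rho_i\rho_*(0)$ has
\[
\nu_i=dc_i>0,\qquad\nu_*=d^2c_i\kappa_i .
\]
Every nonzero element of $S$ has $\nu_*>0$, so $\kappa_i\ge1$. Therefore $A$ is an indecomposable generalized Cartan matrix.

Now choose $\nu\in S$ with maximal coordinate sum. Then $(A\nu)_i\ge d\delta_{i*}$ for all $i$. Thus $\nu\ge0$, $A\nu\ge0$ and $A\nu\ne0$. By \cite[Theorem 4.3]{Kac}, such a vector exists only if $A$ is of finite type.

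Conversely, let $a\in\{1,2\}$ and let $A$ be of finite type. Its diagram has at most one multiple bond, so there are three cases. In each of them \eqref{eq:Q} is the $Q$-system of an affine Lie algebra $\mathfrak g$, in the normalized form of \cite{KNT}.
\begin{itemize}
\item $a=2$ and all $\kappa_i=1$. Then $*$ is a long node, and $\mathfrak g$ is the untwisted affinization of $A$.
\item $a=2$ and some $\kappa_i>1$. Then all $c_i=1$ and $*$ is a short node. According as $A$ is of type $B_n$, $C_n$, $F_4$ or $G_2$, the algebra $\mathfrak g$ is $D_{n+1}^{(2)}$, $A_{2n-1}^{(2)}$, $E_6^{(2)}$ or $D_4^{(3)}$.
\item $a=1$. Then $\Gamma=A_{n-1}$, which is either empty or marked at an end with $c=\kappa=1$, and $\mathfrak g=A_{2n}^{(2)}$.
\end{itemize}
Take the characters of the Kirillov--Reshetikhin modules of $U'_q(\mathfrak g)$ with respect to the subalgebra with Cartan matrix $A$. Divide them by their highest weights and write them in the variables $x_i=e^{-\alpha_i}$. By the theorems of Nakajima and Hernandez \cite{Na,H1,H2}, they form the canonical solution of the $Q$-system. Hence $Q$ is the normalized character of the fundamental module for the node $*$, which is a polynomial with nonnegative integer coefficients. This proves the theorem. \qed

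Every affine type occurs in this list. If the finite diagram has a multiple bond, take for $*$ its long end in the untwisted case and its short end in the twisted case. Otherwise take the branch node, or any node if there is none. For Yamada's rule we have $\mathfrak g=D_4^{(3)}$, and
\begin{equation}\label{eq:QY}
Q=\ch B_1=1+x+xy+2x^2y+x^3y+x^3y^2+x^4y^2 .
\end{equation}

\section{Soliton cellular automaton}

From now on the rule is \eqref{eq:shiftY}, and we write $E_l=E_{1,l}$ for the energies of type $A_1^{(1)}$. Constants implied by $O(\cdot)$ are absolute.

\subsection{States with one colour}

Call a state \emph{plain} if it contains only the letters $1$ and $2$. Call $s\in\W$ \emph{plain} if all its labels have the form $(l,0)$. On plain states, $T_r$ is the evolution of the ordinary box-ball system.

Read a plain state from a site $k_0\ll0$ onwards as a highest word in $u=1$ and $v=2$. Take its rigged configuration of type $A_1^{(1)}$ and add $k_0$ to all riggings. By (A3) the result does not depend on $k_0$. This identifies plain states with finite multisets of strings with arbitrary integer riggings. For plain $s$, let $\iota(s)$ be the state whose strings have lengths $l_g$ and riggings $J_g-l_g$, where $w$ is empty in \eqref{eq:J}.

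\begin{lemma}\label{lem:plain}
The map $\iota$ is a bijection from plain elements of $\W$ to plain states, with the properties {\rm(1)--(3)} of Theorem \ref{thm:all}. If $s$ has degree $n$, the two ends of $\iota(s)$ are within $O(n)$ of the least and greatest positions in any word for $s$.
\end{lemma}
\begin{proof}
Bijectivity follows from Lemma \ref{lem:J}, property (1) from (A1), and property (2) from (A4). A plain state of degree $n$ with riggings in $[r_-,r_+]$ is a highest word on the sites $[r_-,r_++2n)$, by Theorem \ref{thm:KSS}. Conversely, a plain state of degree $n$ supported in $[k_-,k_+)$ is highest on $[k_--n,k_+)$, so its riggings lie in $[k_--n,k_+]$. Since $|J_g-k_g|\le2n$, this proves the last assertion. Property (3) now follows by comparing (A3) with \eqref{eq:J}.
\end{proof}

\subsection{Carriers in $B_\natural$}

\begin{lemma}\label{lem:empty}
After passing four letters $1$, any $b\in B_\natural$ has become $u$ or $v$.
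\end{lemma}
\begin{proof}
For large $N$ the element $u^{\otimes N}\otimes1^{\otimes N}\otimes b\otimes1^{\otimes4}$ is highest. By (D1) and \eqref{eq:vacD}, its strings of node $1$ have corigging at least $4$. Move $b$ to the right end and apply (D0) and (D2).
\end{proof}

We can therefore carry any $c\in\{u,v\}$ through a state $p$, and we write $c\otimes p\simeq p'\otimes c'$. Here $c'\in\{u,v\}$, and the pair $(p',c')$ determines $(c,p)$. The state $p'$ does not extend further to the left than $p$, and it extends at most four sites further to the right. By the Yang--Baxter equation, $c\otimes T_rp\simeq T_rp'\otimes c'$. For $c=u$ this is the operator $T_\natural$ of \cite{Y}.

We imitate this operation on words. If $R(c\otimes b)=b'\otimes c'$ in type $A_1^{(1)}$, put
\begin{equation}\label{eq:pass}
c\otimes(l,b,k)\simeq\bigl(l,b',k-3H(c\otimes b)\bigr)\otimes c' .
\end{equation}
Repeating this step, we carry any $w\in\Bt_1^{\otimes M}$ through a word $s$ and obtain $w\otimes s\simeq s'\otimes w'$. We have
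\begin{equation}\label{eq:Jcons}
J_g(s;w)=J_g(s';\emptyset),
\end{equation}
where the second argument is the element $w$ used in \eqref{eq:J}. To see this, let $P_g$ at each intermediate stage be the product of all factors up to $b_g$. In the step \eqref{eq:pass}, the energy $E_l(P_g)$ changes by $H(c\otimes b)$, by Lemma \ref{lem:E}, and this cancels the change of position in \eqref{eq:J}. By \eqref{eq:Jcons}, Lemma \ref{lem:J} and the Yang--Baxter equation, the operation is well defined on $\W$. It is invertible and commutes with $T_r$.

A label in $\Bt_l$ becomes $(l,0)$ after meeting $l$ consecutive carriers $u$, from either side. So for $s$ of degree $n$ there are plain elements $s^\pm$ and words $w^\pm$ such that
\begin{equation}\label{eq:sep}
w^-\otimes s^-\simeq s\otimes u^{\otimes n},\qquad u^{\otimes n}\otimes s\simeq s^+\otimes w^+ .
\end{equation}

\begin{lemma}\label{lem:key}
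Let $s_0$ be plain and $w\in\Bt_1^{\otimes M}$. Suppose that $w\otimes s_0\simeq s\otimes w'$. Then $w\otimes\iota(s_0)\simeq p\otimes w'$ for some state $p$, with the same $w'$. If $s$ is plain, then $p=\iota(s)$.
\end{lemma}
\begin{proof}
Carriers $u$ added on the left of $w$ pass last, and they do not change anything plain. So we may assume that $w$ is highest. After a translation we may regard $\iota(s_0)$ as a highest word starting at the site $0$ and ending in as many $1$'s as we wish. Let $l_1,\dots,l_m$ be the lengths in $s_0$.

We compute the rigged configuration of $w\otimes\iota(s_0)$ in type $D_4^{(3)}$. By (D2) and (D1), its strings of node $2$ are the strings of $w$ in type $A_1^{(1)}$. They add $3E_l(w)$ to $p_{1l}$. So by (D1) the strings of node $1$ are those of $\iota(s_0)$, with the riggings of length $l$ increased by $3E_l(w)$. By (A1), \eqref{eq:J} and \eqref{eq:Jcons}, these riggings are
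\begin{equation}\label{eq:rig}
J_g(s_0;w)-l_g=J_g(s;\emptyset)-l_g .
\end{equation}

Now move the $M$ carriers to the right end. By (D0) the rigged configuration does not change. The coriggings at node $1$ are as large as we wish, so (D2) applies $M$ times. By \eqref{eq:vacD}, $p_{2j}$ is the vacancy number of type $A_1^{(1)}$ for $\Bt_{l_1}\otimes\cdots\otimes\Bt_{l_m}\otimes\Bt_1^{\otimes M}$. Hence the outgoing carriers are the last $M$ factors of the highest element of this crystal which has the same strings as $w$. By (A1) and Theorem \ref{thm:KSS}, that element is the image of $w\otimes(l_1,0)\otimes\cdots\otimes(l_m,0)$ under the combinatorial $R$. Its last $M$ factors form $w'$.

If $s$ is plain, then $p$ is plain because of its weight. By (D2) its riggings are \eqref{eq:rig}, so $p=\iota(s)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:all}}

Let $s\in\W$ have degree $n$. Choose a plain $s_0$ and a word $w$ with $w\otimes s_0\simeq s\otimes w'$; they exist by \eqref{eq:sep}. Define $\iota(s)$ to be the state $p$ of Lemma \ref{lem:key}. Applying that lemma to $u^{\otimes n}\otimes w$ gives
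\begin{equation}\label{eq:def}
u^{\otimes n}\otimes\iota(s)\simeq\iota(s^+)\otimes w^+ .
\end{equation}
The right side depends only on $s$, so $\iota(s)$ does not depend on the choice. Replacing $w$ by $c\otimes w$, we find that
\begin{equation}\label{eq:inter}
c\otimes s\simeq s'\otimes c'\quad\Longrightarrow\quad c\otimes\iota(s)\simeq\iota(s')\otimes c' .
\end{equation}
By \eqref{eq:def} and Lemma \ref{lem:plain}, $\iota$ preserves weights and commutes with $T_r$. It is injective, because $\iota(s)$ determines $(s^+,w^+)$, which determines $s$.

The classical operator $\tilde e$ of type $A_1$ acts on $\W$ through the labels, and it commutes with \eqref{eq:pass}. Suppose that $\tilde es\ne0$. Apply $\tilde e$ to $w^-\otimes s^-\simeq s\otimes u^{\otimes n}$, and apply $\tilde e_2$ to $w^-\otimes\iota(s^-)\simeq\iota(s)\otimes u^{\otimes n}$. On each side of both relations the operator acts on the first factor. Hence
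\begin{equation}\label{eq:e}
\iota(\tilde es)=\tilde e_2\,\iota(s).
\end{equation}
This reduces property (1) to the plain case.

For (3), let $s,s'$ have total degree $n$ and be separated by $Cn$. By \eqref{eq:sep} applied to $ss'$, there are plain $s_0,s_0'$ and words $w,w'$ of length $n$ with
\[
w\otimes s_0\simeq s\otimes w',\qquad w'\otimes s'_0\simeq s'\otimes u^{\otimes n}.
\]
The positions have moved by at most $3n$. For large $C$, Lemma \ref{lem:plain} shows that $\iota(s_0s_0')=\iota(s_0)\iota(s_0')$, with more than $4n$ empty sites between the two parts. By Lemma \ref{lem:empty}, each of the $n$ carriers returns to $\{u,v\}$ between the parts. So they act on the two parts separately, and \eqref{eq:inter} gives $\iota(ss')=\iota(s)\iota(s')$.

Thus $\iota$ is a weight-preserving injection satisfying (L1) and (L2). It is surjective by \eqref{eq:QY} and Proposition \ref{prop:char}. \qed

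\begin{proof}[Proof of Corollary \ref{cor:three}]
By Theorem \ref{thm:class} and \eqref{eq:A} we have $1\le\kappa_i\le3$. If $\kappa_i=3$, then $A$ is of type $G_2$, so $\Gamma=A_1$, $a=2$ and $c_i=1$. The alphabet is given by \eqref{eq:QY}. The conjugacy is the inverse of the given realization followed by the map $\iota$ of Theorem \ref{thm:all}. It respects distant juxtaposition by Step 1 in the proof of Lemma \ref{lem:virial}.
\end{proof}

\subsection{Scattering of arbitrary states}

\begin{corollary}\label{cor:time}
There is an absolute constant $C_1$ with the following property. Let $p=\iota(s)$ be supported on $L$ consecutive sites, and let $r\ge1$. Use the rule \eqref{eq:rule} to write
\[
s=s_r^{\rm in}\cdots s_1^{\rm in}=s_1^{\rm out}\cdots s_r^{\rm out},
\]
where all solitons in $s_j^{\rm in}$ and $s_j^{\rm out}$ have $\min(r,l)=j$. Then for all $t\ge C_1L$,
\[
T_r^{-t}p=\bigl(T_1^{-rt}\iota(s_r^{\rm in})\bigr)\cdots\bigl(T_1^{-t}\iota(s_1^{\rm in})\bigr),\qquad
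T_r^{t}p=\bigl(T_1^{t}\iota(s_1^{\rm out})\bigr)\cdots\bigl(T_1^{rt}\iota(s_r^{\rm out})\bigr).
\]
\end{corollary}
\begin{proof}
The degree $n$ of $p$ is at most $4L$. By \eqref{eq:def}, $\iota(s^+)$ is supported on $L+4n$ consecutive sites. By Lemma \ref{lem:plain} and \eqref{eq:pass}, the positions in any word for $s$ therefore lie in an interval of length $O(L)$. On the $j$-th factor, $T_r$ acts as $T_1^j$. After $O(L)$ steps in either direction the factors are separated by $Cn$, and Theorem \ref{thm:all} applies.
\end{proof}

For $r\ge2$ the order $L$ cannot be improved, as the state $221\cdots12$ shows. We have not determined the best constant $C_1$.

\begin{corollary}\label{cor:gap}
Let $p$ consist of the soliton $(l,b,k)$, then $e\ge0$ letters $1$, and then the soliton $(l',b',k')$. Then $p=\iota\bigl((l,b,k)(l',b',k')\bigr)$ if and only if
\[
e\ge\min(l,l')+3H(b\otimes b').
\]
For $l>l'$, this is exactly the range in which the conclusion of Theorem \ref{thm:Y} holds.
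\end{corollary}
\begin{proof}
By \eqref{eq:e} we may assume that $b\otimes b'$ is highest, so that $b=(l,0)$ and $b'=(l'-h,h)$ with $h=-H(b\otimes b')$. Carry $u^{\otimes h}$ through $p$ and through the word. In both cases the first soliton is unchanged, the second becomes plain and moves by $3h$, and the carriers leave as $v^{\otimes h}$. For $p$ this follows from \eqref{eq:inter} applied to a single soliton. So we may assume that $h=0$, with $e+3h$ in place of $e$.

If $e\ge\min(l,l')$, then (A1) gives strings of lengths $l,l'$ with riggings $J_1-l$ and $J_2-l'$. If $e<\min(l,l')$, it gives a string of length $l+l'-e>\max(l,l')$. This proves the first assertion. The second follows from Corollary \ref{cor:time} and the injectivity of $\iota$.
\end{proof}

\begin{example}
The word $(1,u,k)(1,v,k')$ has $\Delta=-1$, and each class of such words has one representative with $k'-k\ge-1$. For $k'-k\ge1$ the state is a letter $2$ followed by a letter $3$. The values $k'-k=0$ and $-1$ give the letters $0$ and $\phi$ at the site $k'$. Here is a soliton of length two meeting $\phi$ under $T_2$. The first site displayed is $-3$.
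\[
\begin{array}{rccccccccccccc}
t=0:&2&2&1&\phi&1&1&1&1&1&1&1&1&1\\
t=1:&1&1&2&2&\phi&1&1&1&1&1&1&1&1\\
t=2:&1&1&1&1&2&\phi&2&1&1&1&1&1&1\\
t=3:&1&1&1&1&1&2&1&0&2&1&1&1&1\\
t=4:&1&1&1&1&1&1&2&1&2&3&2&1&1\\
t=5:&1&1&1&1&1&1&1&2&1&2&1&3&2
\end{array}
\]
The letter $\phi$ breaks into two visible solitons. This agrees with two applications of the rule, with $\Delta=2$ and then $\Delta=-1$:
\[
\bigl(2,(2,0),-3\bigr)(1,u,1)(1,v,0)=(1,u,-1)(1,u,1)\bigl(2,(1,1),-2\bigr)\quad\text{in }\W .
\]
\end{example}

\appendix

\section{Proof of Proposition \ref{prop:sym}}

The convergence condition which defines the canonical solution is not symmetric under $x_i\mapsto x_i^{-1}$. We replace it by an algebraic condition which is.

Write $\xi=x_i$, $q_j=Q_{i,j}$ and $d_i=2/a_i$. Fix $N\geq1$ and work modulo the monomials of total degree greater than $N$ in the other variables. By \eqref{eq:X} we then have $Q_{i',j}=Q_{i',N}$ for $i'\ne i$ and $j\ge N$. Choose $N'\ge N$ with $N'\ge c_{i'}N$ for all $i'\in\Gamma^\b ullet$. For $j\ge N'$ the factor $F_{i,j}=F$ does not depend on $j$, so
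\begin{equation}\label{eq:tail}
q_j^2-q_{j-1}q_{j+1}=\xi^jq_j^{2-a_i}F\qquad(j>N').
\end{equation}
A convergent solution of \eqref{eq:tail} with limit $q_\infty$ satisfies
\[
q_j=q_\infty\prod_{j'>j}\bigl(1-\xi^{j'}q_{j'}^{-a_i}F\bigr)^{j'-j}\qquad(j\ge N').
\]
It is therefore determined by $q_\infty$, by induction on the order in $\xi$. Put
\[
\theta=-\frac{\xi F}{(1-\xi)^2},\qquad\theta'=-\frac{\xi^2F\theta}{q_\infty(1-\xi^2)^2}.
\]
Substitution shows that $q_\infty+\theta\xi^j$ solves \eqref{eq:tail} when $a_i=2$, and that $q_\infty+\theta\xi^j+\theta'\xi^{2j}$ solves it when $a_i=1$. So, with $\tau$ the shift $q_j\mapsto q_{j+1}$, the canonical solution satisfies
\begin{equation}\label{eq:lin}
\Bigl(\,\prod_{e=0}^{d_i}(\tau-\xi^e)\,q\Bigr)_{N'}=0 .
\end{equation}

Now form a finite system. Its unknowns are $q_j$ for $1\le j\le N'+d_i+1$, and $Q_{i',j}$ for $i'\ne i$ and $1\le j\le N$, where we read $Q_{i',j}$ as $Q_{i',N}$ for $j>N$. Its equations are \eqref{eq:lin}, the equations \eqref{eq:Q} at $i$ for $j\le N'+d_i$, and the equations \eqref{eq:Q} at $i'\ne i$ for $j\le N$. There are as many equations as unknowns, and the system is defined over $\Q(\xi)$.

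When the other variables vanish, the canonical solution is $Q_{i',j}=1$ for $i'\neq i$ and
\begin{equation}\label{eq:base}
q_j=\prod_{e=1}^{d_i}\frac{1-\xi^{j+e}}{1-\xi^e},
\end{equation}
since these series satisfy \eqref{eq:Q} and converge. The Jacobian determinant of the system at this solution is a nonzero element of $\Q(\xi)$. Indeed, at $\xi=0$ the linearized equations for a variation $(\epsilon_j)$ at any one node say that $\epsilon_0=0$, that $2\epsilon_j=\epsilon_{j-1}+\epsilon_{j+1}$, and that the last two $\epsilon_j$ are equal. These conditions force $\epsilon=0$.

Solving order by order in the other variables, we see that the system has a unique solution which reduces to \eqref{eq:base}. This holds over $\Q(\xi)$ and over $\Q((\xi))$, so the truncated canonical solution has its coefficients in $\Q(\xi)$.

Finally consider the replacement
\[
q_j\mapsto\xi^{d_ij}\sigma_i(q_j),\qquad Q_{i',j}\mapsto\sigma_i(Q_{i',j})\quad(i'\ne i).
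\]
It takes solutions of the system to solutions:
\begin{itemize}
\item The equations \eqref{eq:Q} at $i$ are preserved because $a_id_i=2$.
\item At $i'\ne i$, multiplying every $q_{j'}$ by $\xi^{d_ij'}$ multiplies $F_{i',j}$ by $\xi^{-A_{ii'}j}$. This is the factor by which $\sigma_i$ multiplies $x_{i'}^j$.
\item Equation \eqref{eq:lin} is preserved because the set $\{1,\xi,\dots,\xi^{d_i}\}$ is stable under $\zeta\mapsto\xi^{d_i}/\zeta$.
\end{itemize}
The replacement fixes \eqref{eq:base}. By uniqueness it fixes the truncated canonical solution. Since $N$ is arbitrary, $Q_{*,1}=x_i^{d\delta_{i*}}\sigma_i(Q_{*,1})$. \qed

\end{document}
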